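\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Cs}{\mathbb C^\times}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ee}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\he}{\mathfrak h}
\newcommand{\lel}{\mathfrak l}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\uu}{\mathfrak u}
\newcommand{\Hs}{\mathrm H}
\newcommand{\Ls}{\mathrm L}
\newcommand{\Ts}{\mathrm T}
\newcommand{\Bs}{\mathrm B}
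\newcommand{\Ws}{\mathrm W}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\title[Equivariant cohomology and fixed point schemes]{A short proof that the spectrum of equivariant cohomology is a fixed point scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 55N91}
\keywords{Regular actions, equivariant cohomology, Kostant section, zero scheme}

\begin{document}

\begin{abstract}
Hausel and Rychlewicz proved that, for a regular action of a principally paired group on a smooth projective variety, the equivariant cohomology ring is the coordinate ring of a zero scheme over the Kostant section. We give a short proof which treats all principally paired groups at once. Traces on equivariant vector bundles define an injective map between two graded free modules of equal rank, and a symmetry of the degrees on each side forces its determinant to be constant. The argument uses neither a reduction to solvable groups nor Hodge theory, and it yields the non-equivariant theorem of Akyildiz and Carrell as a corollary.
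\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{HR} Hausel and Rychlewicz realised the spectrum of equivariant cohomology as the zero scheme of a family of vector fields. Their theorem covers partial flag varieties, smooth Schubert varieties and Bott--Samelson varieties. The purpose of this paper is to give a simpler proof of it, in the same generality.

The mechanism can be seen for $\GL_{n+1}$ acting on $\PP^n$. The vector field of a matrix $y$ vanishes at the eigenlines of $y$. If $y$ lies in the Kostant section, then each eigenvalue $\lambda$ has a single eigenline, so the zeros sweep out the hypersurface $\det(\lambda-y)=0$. This equation is also the relation in the projective bundle formula for $H^*_{\GL_{n+1}}(\PP^n)$, with $\lambda$ read as $c_1(\OO(-1))$. Thus a characteristic class of a bundle corresponds to the trace of $y$ on the fibres of that bundle. The general setting is the following.

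\begin{definition}[\cite{HR}]\label{def}
Let $\Hs$ be a connected complex linear algebraic group with Lie algebra $\he$, and let $r$ be the dimension of its maximal tori. Call $y\in\he$ \emph{regular} if its centraliser $C_\he(y)$ has dimension $r$.
\begin{enumerate}
\item The group $\Hs$ is \emph{principally paired} if it is equipped with a homomorphism $\Bs(\SL_2)\to\Hs$ from the upper triangular subgroup of $\SL_2$, such that the image $e\in\he$ of the standard nilpotent is regular.
\item An action of such a group on a smooth projective variety is \emph{regular} if the exponential of some regular nilpotent has a finite fixed point set.
\end{enumerate}
\end{definition}

Let $\tau\colon\Cs\to\Hs$ be the restriction of this homomorphism to the diagonal torus, so that $\Ad_{\tau(t)}e=t^2e$. The Kostant section $\Ss\subset\he$, recalled in Section~\ref{seckos}, is an affine subspace through $e$ with $\C[\Ss]\cong H^*_\Hs$. If $\Hs$ acts on $X$, each $y\in\he$ gives a vector field $V_y$ on $X$. Let $\ZZ\subset\Ss\times X$ be the zero scheme of $(y,x)\mapsto V_y(x)$, and let $\Cs$ act on $\Ss\times X$ by
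\begin{equation}\label{action}
t\cdot(y,x)=\bigl(t^{-2}\Ad_{\tau(t)}y,\ \tau(t)x\bigr).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{HR}}]\label{main}
For a regular action of a principally paired group $\Hs$ on a smooth projective complex variety $X$, the scheme $\ZZ$ is affine and reduced. With $\C[\ZZ]$ graded by \eqref{action}, there is an isomorphism of graded rings $\rho$ making the square
\[
\begin{tikzcd}
H^*_\Hs(X;\C)\arrow[r,"\rho","\cong"'] & \C[\ZZ]\\
H^*_\Hs\arrow[u]\arrow[r,"\cong"'] & \C[\Ss]\arrow[u,"\pi^*"']
\end{tikzcd}
\]
commute, where $\pi\colon\ZZ\to\Ss$ is the projection. Hence $\ZZ\cong\Spec H^*_\Hs(X;\C)$ as schemes with $\Cs$-action over $\Ss\cong\Spec H^*_\Hs$.
\end{theorem}

Our proof runs as follows. Both rings are free over $\C[\Ss]$, of rank equal to the number of torus-fixed points. The first has a basis of equivariant Chern characters. Sending these to the corresponding trace functions defines $\rho$, and localisation shows that $\rho$ is an injective ring homomorphism. On each side the degrees of a homogeneous basis have average $\dim X$: on the left by Poincar\'e duality, and on the right because $\ZZ$ is a complete intersection. So $\det\rho$ is a non-zero polynomial of degree zero, and $\rho$ is bijective.

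The case $\Hs=\Bs(\SL_2)$ is due to Brion and Carrell \cite{BC}. The proof in \cite{HR} extends their method to solvable groups, by describing all points of $\ZZ$ through Jordan forms and proving that the Bia{\l}ynicki-Birula cells are $\Hs$-stable. It deduces surjectivity from the non-equivariant theorem of Akyildiz and Carrell \cite{AC}, which rests on the Hodge-theoretic work of Carrell and Lieberman \cite{CL}. It then reaches reductive groups, and finally all principally paired groups, by constructing a Weyl group action on the zero scheme of a Borel subgroup and identifying the quotient. Rychlewicz \cite[Theorem 2.7]{Ry} later weakened the regularity hypothesis. His proof also begins with solvable groups, and uses the spectral sequence of a Koszul complex together with the Hodge numbers of $X$. None of these steps is needed here.

We do keep several ideas from this literature. The description of $\rho$ by localisation and by traces, and the presentation of $\ZZ$ as a complete intersection in the open cell, come from \cite{Ca,BC,HR}. So does the use of characteristic classes to prove that $\rho$ takes values in regular functions. The closest precedent for our last step is the second proof for $\Bs(\SL_2)$ in \cite[Section 9]{BC}. It avoids \cite{AC} by combining Poincar\'e duality with a lemma on the non-vanishing of the Jacobian in a graded complete intersection; our degree count makes that lemma unnecessary. Average degrees appear in a related role, as a test for rational smoothness or Poincar\'e duality, in the Carrell--Peterson criterion \cite{CP} and in \cite{Br}. Finally, Lemma~\ref{spread}, which lets us work with $\Hs$ directly, also follows from results of Merkurjev \cite{Me} and Graham \cite{Gr} in equivariant $K$-theory. We give a direct proof of it.

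Section~\ref{secgen} fixes the setting, states the classical results that we use, and finds the zeros of a generic element of $\Ss$. Section~\ref{secmain} proves Theorem~\ref{main} and records some consequences.

\section{Generalities}\label{secgen}

\subsection{Notation}
Varieties are irreducible and defined over $\C$, and cohomology has complex coefficients. Throughout, $X$ is a smooth projective $\Hs$-variety of dimension $n$. We put $h=d\tau(1)$, so that $[h,e]=2e$. A function $\varphi$ on a scheme with a $\Cs$-action has \emph{degree} $d$ if $\varphi(t\cdot z)=t^{-d}\varphi(z)$. For a torus $\Ts$ we identify $H^*_\Ts$ with $\C[\ttt]$ by sending the first Chern class of a character to its differential.

\subsection{Vector fields}\label{secvec}
The vector $V_y(x)$ is the image of $y$ under the differential of $g\mapsto gx$. It vanishes exactly when $y$ lies in the Lie algebra of the stabiliser $\Hs_x$, and
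\begin{equation}\label{equiv}
V_{\Ad_g y}(gx)=dg\bigl(V_y(x)\bigr)\qquad\text{for } g\in\Hs.
\end{equation}
Let $\Ee$ be an $\Hs$-equivariant vector bundle on $X$. If $V_y(x)=0$, then $y$ acts on the fibre $\Ee_x$, and for $k\ge0$ we set
\[
\theta_k(\Ee)(y,x)=\frac1{k!}\Tr\bigl(y^k\mid\Ee_x\bigr).
\]
In a local trivialisation, the vector field of $y$ on the total space of $\Ee$ has the form $(x,v)\mapsto(V_y(x),A(y,x)v)$, where $A$ is a matrix of regular functions. At a zero of $V_y$, the matrix $A(y,x)$ is the action of $y$ on $\Ee_x$. Hence $\theta_k(\Ee)$ is a regular function on $\ZZ_{\mathrm{red}}$. It is homogeneous of degree $k$ in $y$ and unchanged under $(y,x)\mapsto(\Ad_gy,gx)$, so it has degree $2k$ for the action \eqref{action}. For the tangent bundle, trivialised by local coordinates, $A$ is the Jacobian matrix of $V_y$.

\subsection{Background results}
Besides the basic theory of linear algebraic groups, Poincar\'e duality and the Leray--Hirsch theorem, we use the following classical facts.

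\begin{enumerate}
\item[(A)] \emph{Invariant polynomials} (\cite[Theorem 3.1.38]{CG}, \cite[Theorem 7]{Ko}). Let $\Ls$ be a connected reductive group with maximal torus $\Ts$ and Weyl group $\Ws$, and let $(e_l,f_l,h_l)$ be an $\mathfrak{sl}_2$-triple in $\lel$ with $e_l$ regular. Restriction maps $\C[\lel]^\Ls$ isomorphically onto $\C[\ttt]^\Ws$ and onto $\C[e_l+C_\lel(f_l)]$. An invariant polynomial takes the same value at an element and at its semisimple part.

\item[(B)] \emph{Bia{\l}ynicki-Birula decomposition} (\cite{BB1,BB2}). Suppose that $\Cs$ acts on $X$ with finitely many fixed points $\zeta$. Each cell $X_\zeta=\{x:\lim_{t\to\infty}t\cdot x=\zeta\}$ is locally closed, and is equivariantly isomorphic to the sum of the negative weight spaces in $T_\zeta X$. The classes of the closures of the cells form a basis of $H^*(X)$.

\item[(C)] \emph{Localisation} (\cite[Section 3]{AB}). For a torus $\Ts$ acting on $X$, the kernel of $H^*_\Ts(X)\to H^*_\Ts(X^\Ts)$ is a torsion $H^*_\Ts$-module.

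\item[(D)] \emph{Resolutions} (\cite[Proposition 5.1.28]{CG}, \cite[Examples 15.1.5 and 15.2.16]{Fu}). An equivariant coherent sheaf on a smooth quasi-projective $\Hs$-variety has a finite resolution by equivariant vector bundles. If $Y\subset X$ is a closed subscheme of pure codimension $k$, then $\ch_k(\OO_Y)$ is its fundamental class $[Y]\in H^{2k}(X)$.

\item[(E)] \emph{Systems of parameters} (\cite[Section 3]{St}). Let $P$ be a polynomial ring in variables $z_1,\dots,z_m$ of positive degrees. Let $G_1,\dots,G_m\in P$ be homogeneous of positive degrees, with the origin as their only common zero. Then the $G_i$ are algebraically independent, and $P$ has a finite homogeneous basis $(b_j)$ over $\C[G_1,\dots,G_m]$. Comparing Hilbert series gives
\[
\sum_j q^{\deg b_j}=\prod_{i=1}^m\frac{1-q^{\deg G_i}}{1-q^{\deg z_i}}.
\]
\end{enumerate}

\subsection{The Kostant section}\label{seckos}
We recall the construction of \cite[Section 2.6.3]{HR}. Choose a maximal torus $\Ts$ and a Levi subgroup $\Ls$ of $\Hs$ with $\tau(\Cs)\subset\Ts\subset\Ls$, and let $\Ws$ be the Weyl group of $\Ls$. Let $p\colon\he\to\lel$ be the projection along the Lie algebra of the unipotent radical, and put $e_l=p(e)$. As $p$ maps the $r$-dimensional space $\he/[e,\he]$ onto $\lel/[e_l,\lel]$, the nilpotent $e_l$ is regular in $\lel$. Complete it to an $\mathfrak{sl}_2$-triple $(e_l,f_l,h_l)$ with $h-h_l$ central in $\lel$.\footnote{To find one, take any triple $(e_l,f',h')$ and let $h_l$ be the component of $h$ in $[\lel,\lel]$. Then $h_l-h'$ lies in the centraliser of $e_l$ in $[\lel,\lel]$. This centraliser is contained in $[e_l,\lel]$, since a principal $\mathfrak{sl}_2$ has no invariants in $[\lel,\lel]$. So $h_l\in[e_l,\lel]$, and Morozov's lemma supplies $f_l$. If $\lel$ is abelian, the triple is zero.} The Kostant section is
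\[
\Ss=e+C_\lel(f_l).
\]
On $C_\lel(f_l)$ the operator $\ad h=\ad h_l$ has non-positive eigenvalues. Therefore $t\cdot y=t^{-2}\Ad_{\tau(t)}y$ preserves $\Ss$, and there are affine coordinates $s_1,\dots,s_r$ on $\Ss$, centred at $e$, which are homogeneous of positive degrees. In particular, $\lim_{t\to\infty}t\cdot y=e$ for every $y\in\Ss$.

The unipotent radical is contractible, so restriction to $\Ts$ identifies $H^*_\Hs=H^*_\Ls$ with $\C[\ttt]^\Ws$. Given $a\in\C[\ttt]^\Ws$, extend it to an invariant polynomial on $\lel$ and compose with $p$. The result $\tilde a$ is an $\Hs$-invariant polynomial on $\he$ which extends $a$ and depends only on the semisimple part of its argument. Since $p$ maps $\Ss$ isomorphically onto $e_l+C_\lel(f_l)$, fact (A) shows that $a\mapsto\tilde a|_\Ss$ is an isomorphism
\[
H^*_\Hs=\C[\ttt]^\Ws\cong\C[\Ss].
\]
It preserves degrees, because $\tilde a(t\cdot y)=\tilde a(t^{-2}y)$. This is the bottom arrow in Theorem~\ref{main}, and we write $R$ for both rings. The quotient by $\Ws$ becomes a surjective morphism $\chi\colon\ttt\to\Ss$ with $\tilde a(\chi(w))=a(w)$.

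The semisimple part of $\chi(w)$ is $\Hs$-conjugate to some $w'\in\ttt$. Then $a(w')=a(w)$ for all $a\in\C[\ttt]^\Ws$, so $w'\in\Ws w$. Hence for each $w\in\ttt$ we can choose $g_w\in\Hs$ and a nilpotent $\nu_w\in\he$ with
\begin{equation}\label{jordan}
\chi(w)=\Ad_{g_w}(w+\nu_w),\qquad[w,\nu_w]=0.
\end{equation}
These choices need not depend algebraically on $w$.

\subsection{Regular actions and their fixed points}
From now on the action on $X$ is regular. This is equivalent to $V_e$ having exactly one zero, which we call $o$.

\begin{remark}
The latter condition is the working definition in \cite[Section 2.7]{HR}. To see the equivalence, let $\uu$ be the Lie algebra of the unipotent radical of a Borel subgroup $\Bs$. Every nilpotent is conjugate into $\uu$. The $\Bs$-orbit of a regular element of $\uu$ has dimension at least $\dim\Bs-r=\dim\uu$, so it is open in $\uu$. Thus all regular nilpotents are conjugate to $e$. The fixed points of $\exp(e)$ are the zeros of $V_e$, and the fixed point set of an additive group action on a projective variety is non-empty and connected \cite{Ho}.
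\end{remark}

\begin{lemma}[\textit{cf.} \cite{Ca}]\label{fixed}
The fixed point set of $\tau(\Cs)$ is finite and equal to $X^\Ts$. It contains $o$, and the cell $X_o$ is open in $X$.
\end{lemma}

\begin{proof}
As $X$ is projective, semicontinuity of fibre dimension shows that $V_{e+sh}$ has finitely many zeros for some $s\ne0$. Since $e+sh=\Ad_{\exp(-e/2s)}(sh)$, so does $V_h$. Thus $\tau(\Cs)$ has finitely many fixed points. The connected group $\Ts\supset\tau(\Cs)$ permutes them, and hence fixes each of them.

By (B) one cell $X_\zeta$ is open, and all weights of $\tau$ on $T_\zeta X$ are negative. But \eqref{equiv} shows that $\tau(t)$ multiplies $V_e(\zeta)$ by $t^2$. Hence $V_e(\zeta)=0$, that is, $\zeta=o$.
\end{proof}

Put $N=|X^\Ts|$. Call $w\in\ttt$ \emph{generic} if $d\alpha(w)\neq0$ for every non-trivial character $\alpha$ of $\Ts$. This excludes countably many hyperplanes, so the generic elements are Zariski dense in $\ttt$, and their images under $\chi$ are Zariski dense in $\Ss$. Apart from the fibre over $e$, the proof looks only at the fibres of $\pi$ over these points.

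\begin{lemma}\label{generic}
Let $w\in\ttt$ be generic. The zero scheme of $V_{\chi(w)}$ is reduced and consists of the $N$ points $g_w\zeta$ with $\zeta\in X^\Ts$. For an equivariant vector bundle $\Ee$, the eigenvalues of $\chi(w)$ on $\Ee_{g_w\zeta}$ are those of $w$ on $\Ee_\zeta$, with the same multiplicities.
\end{lemma}

\begin{proof}
By \eqref{equiv} and \eqref{jordan} we may replace $\chi(w)$ with $y=w+\nu_w$ and $g_w$ with $1$. No proper closed subgroup of $\Ts$ has $w$ in its Lie algebra, so the zero set of $V_w$ is $X^\Ts$. Every zero $x$ of $V_y$ is a zero of $V_w$, because $\Lie(\Hs_x)$ contains the semisimple parts of its elements. Conversely, the connected group $\exp(\C\nu_w)$ centralises $w$, so it preserves the finite set $X^\Ts$ and fixes it pointwise. Thus the zero set of $V_y$ is $X^\Ts$.

On the representation $\Ee_\zeta$ of $\Hs_\zeta$, the element $\nu_w$ acts nilpotently and commutes with $w$. This gives the claim about eigenvalues. As $\zeta$ is isolated in $X^\Ts$, the weights of $\Ts$ on $T_\zeta X$ are non-trivial. Taking $\Ee=TX$, we find that the Jacobian matrix of $V_y$ at $\zeta$ is invertible, so this zero is reduced.
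\end{proof}

\section{Main theorem for principally paired groups}\label{secmain}

We first find a basis over $R$ on each side of Theorem~\ref{main}, and then compare the two.

\subsection{Equivariant cohomology and Chern characters}
The cells of $X$ need not be $\Hs$-stable. We get around this by placing translates of a subvariety in an $\Hs$-stable family over a representation of $\Hs$. The next lemma holds for any action of a connected linear algebraic group on $X$.

\begin{lemma}\label{spread}
The class of a closed subvariety $Y\subset X$ of codimension $k$ is a linear combination of classes $\ch_k(\Ee)\in H^{2k}(X)$, where the $\Ee$ are $\Hs$-equivariant vector bundles on $X$.
\end{lemma}

\begin{proof}
Embed $\Hs$ in some $\GL_m$, and let it act by left multiplication on the space $M$ of all $m\times m$ matrices. Let $\Lambda\subset M$ be an affine subspace through the identity matrix whose direction is complementary to $\he$. The product map $\mu\colon\Hs\times\Lambda\to M$ has bijective differential at $(1,1)$. It is therefore a dominant morphism between varieties of equal dimension, and so it is finite and surjective over a dense open subset $M^\circ\subset M$.

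Let $\widetilde Y$ be the closure of the image of
\[
\Hs\times\Lambda\times Y\longrightarrow M\times X,\qquad(g,\lambda,x)\longmapsto(g\lambda,gx).
\]
This subvariety is stable under the diagonal action of $\Hs$. Over $M^\circ$ the source is proper, so there the image is already closed. Hence for $v\in M^\circ$ the fibre $\widetilde Y_v\subset X$ is, as a set, the union of the translates $gY$ with $(g,\lambda)$ in the finite non-empty set $\mu^{-1}(v)$. As $\Hs$ is connected, each translate has class $[Y]$. Thus $[\widetilde Y_v]=d\,[Y]$ for some integer $d>0$.

By (D), the sheaf $\OO_{\widetilde Y}$ has a finite resolution $\Ee_\bullet$ by equivariant vector bundles on $M\times X$. By generic flatness we may shrink $M^\circ$ so that $\widetilde Y$ is flat over it. Then for $v\in M^\circ$ the restriction of $\Ee_\bullet$ to $\{v\}\times X$ resolves $\OO_{\widetilde Y_v}$, and (D) gives
\[
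d\,[Y]=\sum_j(-1)^j\ch_k\bigl(\Ee_j|_{\{v\}\times X}\bigr)=\sum_j(-1)^j\ch_k\bigl(\Ee_j|_{\{0\}\times X}\bigr).
\]
The second equality holds because $M$ is path connected. Since $\Hs$ fixes $0\in M$, the bundles on the right are equivariant.
\end{proof}

For $c\in H^*_\Hs(X)$ and $\zeta\in X^\Ts$, write $c|_\zeta$ for the restriction of $c$ to $H^*_\Ts(\zeta)=\C[\ttt]$.

\begin{proposition}\label{cohom}
The $R$-module $H^*_\Hs(X)$ has a basis $c_1,\dots,c_N$ with $c_i=\ch^\Hs_{k_i}(\Ee_i)$ for some equivariant vector bundles $\Ee_i$, and
\[
\deg c_1+\dots+\deg c_N=nN.
\]
A class $c\in H^*_\Hs(X)$ with $c|_\zeta=0$ for all $\zeta\in X^\Ts$ is zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{fixed} and (B), the space $H^*(X)$ has dimension $N$ and is spanned by classes of subvarieties. By Lemma~\ref{spread} it has a basis of the form $\ch_{k_i}(\Ee_i)$. The Leray--Hirsch theorem shows that the equivariant lifts $c_i$ form a basis of $H^*_\Hs(X)$ over $R=\C[\ttt]^\Ws$, and also a basis of $H^*_\Ts(X)$ over $\C[\ttt]$. So $H^*_\Hs(X)$ embeds in the torsion-free module $H^*_\Ts(X)$, and the last claim follows from (C). By Poincar\'e duality the list of degrees of the $c_i$ is symmetric under $d\mapsto2n-d$, so its sum is $nN$.
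\end{proof}

\subsection{Structure of the zero scheme}
The coordinate ring of $\ZZ$ has the same properties.

\begin{proposition}\label{zero}
The scheme $\ZZ$ is affine. The $R$-module $\C[\ZZ]$ has a homogeneous basis $b_1,\dots,b_N$, and
\[
\deg b_1+\dots+\deg b_N=nN.
\]
An element of $\C[\ZZ]$ which vanishes at $(\chi(w),g_w\zeta)$ for all generic $w$ and all $\zeta\in X^\Ts$ is zero. In particular, $\ZZ$ is reduced.
\end{proposition}

\begin{proof}
By \eqref{equiv} the action \eqref{action} preserves $\ZZ$. For $(y,x)\in\ZZ$, the limit of $t\cdot(y,x)$ as $t\to\infty$ exists because $X$ is projective. It is a point of $\ZZ$ over $e$, so it equals $(e,o)$. Hence $\ZZ$ is a closed subscheme of the open set $\Ss\times X_o$, which is an affine space by (B).

Choose coordinates $x_1,\dots,x_n$ on $X_o$ which are homogeneous of positive degrees $a_1,\dots,a_n$. Then
\[
\C[\ZZ]=P/(F_1,\dots,F_n),\qquad P=\C[s_1,\dots,s_r,x_1,\dots,x_n],
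\]
where $F_i(y,x)=dx_i(V_y(x))$. By \eqref{equiv},
\[
F_i\bigl(t\cdot(y,x)\bigr)=t^{-2}\,d\bigl(x_i\circ\tau(t)\bigr)\bigl(V_y(x)\bigr)=t^{-a_i-2}F_i(y,x),
\]
so $F_i$ has degree $a_i+2$. The only common zero of $s_1,\dots,s_r,F_1,\dots,F_n$ is $(e,o)$. By (E), the ring $P$ has a finite homogeneous basis over the polynomial ring $R[F_1,\dots,F_n]$. Its image $(b_j)$ in $\C[\ZZ]$ is a basis over $R$, and
\begin{equation}\label{product}
Q(q):=\sum_jq^{\deg b_j}=\prod_{i=1}^n\frac{1-q^{a_i+2}}{1-q^{a_i}}.
\end{equation}
Replacing $q$ with $q^{-1}$ multiplies each factor by $q^{-2}$. So $Q(q)=q^{2n}Q(q^{-1})$, and the list of degrees of the $b_j$ is symmetric under $d\mapsto2n-d$.

The $b_j$ restrict to a basis of the coordinate ring of every fibre of $\pi$. For generic $w$, the fibre over $\chi(w)$ consists of $N$ reduced points by Lemma~\ref{generic}. Hence there are $N$ basis elements, and their degrees add up to $nN$. Moreover, if $\sum_j\varphi_jb_j$ with $\varphi_j\in R$ vanishes at these $N$ points, then $\varphi_j(\chi(w))=0$ for all $j$. If this holds for every generic $w$, then all $\varphi_j$ are zero by density.
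\end{proof}

\subsection{The homomorphism $\rho$}
As $\ZZ$ is reduced, the trace functions of Section~\ref{secvec} belong to $\C[\ZZ]$. Define an $R$-linear map
\[
\rho\colon H^*_\Hs(X)\longrightarrow\C[\ZZ],\qquad\rho(c_i)=\theta_{k_i}(\Ee_i).
\]
It preserves degrees, since $c_i$ and $\theta_{k_i}(\Ee_i)$ both have degree $2k_i$.

\begin{lemma}\label{rho}
The map $\rho$ is an injective homomorphism of graded $R$-algebras. It satisfies $\rho(\ch_k^\Hs(\Ee))=\theta_k(\Ee)$ for every equivariant vector bundle $\Ee$ and every $k$.
\end{lemma}

\begin{proof}
Let $w$ be generic and $\zeta\in X^\Ts$. For any $\Ee$, Lemma~\ref{generic} gives
\begin{equation}\label{trace}
\theta_k(\Ee)(\chi(w),g_w\zeta)=\frac1{k!}\Tr\bigl(w^k\mid\Ee_\zeta\bigr)=\ch_k^\Hs(\Ee)|_\zeta(w).
\end{equation}
Thus the formula
\begin{equation}\label{loc}
\rho(c)(\chi(w),g_w\zeta)=c|_\zeta(w)
\end{equation}
holds for $c=c_1,\dots,c_N$. Multiplying $c$ by $a\in R$ multiplies both sides by $\tilde a(\chi(w))=a(w)$, so \eqref{loc} holds for all $c\in H^*_\Hs(X)$.

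By Proposition~\ref{zero}, the values \eqref{loc} determine $\rho(c)$. Each map $c\mapsto c|_\zeta(w)$ is a ring homomorphism, hence so is $\rho$. Comparing \eqref{trace} with \eqref{loc} gives $\rho(\ch_k^\Hs(\Ee))=\theta_k(\Ee)$. Finally, if $\rho(c)=0$, then each polynomial $c|_\zeta$ vanishes on a dense subset of $\ttt$, and $c=0$ by Proposition~\ref{cohom}.
\end{proof}

\subsection{Proof of the isomorphism}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{zero} and Lemma~\ref{rho}, only the surjectivity of $\rho$ remains. Write $\rho(c_i)=\sum_jm_{ij}b_j$. The entry $m_{ij}\in R$ of this $N\times N$ matrix is zero or homogeneous of degree $\deg c_i-\deg b_j$. Every non-zero term in the expansion of $\det(m_{ij})$ therefore has degree
\[
\sum_i\deg c_i-\sum_j\deg b_j=nN-nN=0,
\]
so the determinant is a complex number. It is non-zero because $\rho$ is injective and $R$ is a domain. Hence $(m_{ij})$ is invertible over $R$, and $\rho$ is an isomorphism.
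\end{proof}

\subsection{Functoriality}
The trace formula also shows that $\rho$ is natural in the variety and in the group.

\begin{proposition}
For $i=1,2$ let a principally paired group $\Hs_i$ act regularly on $X_i$. Let $\psi\colon\Hs_1\to\Hs_2$ be a homomorphism with $d\psi(\Ss_1)\subset\Ss_2$, and let $\phi\colon X_1\to X_2$ be a $\psi$-equivariant morphism. Then $(d\psi,\phi)$ maps $\ZZ_1$ to $\ZZ_2$, and the isomorphisms $\rho$ identify $(d\psi,\phi)^*$ with the pullback $H^*_{\Hs_2}(X_2)\to H^*_{\Hs_1}(X_1)$.
\end{proposition}

\begin{proof}
Since $\psi$ maps the stabiliser of $x$ into that of $\phi(x)$, the first claim holds, and $(d\psi,\phi)^*\theta_k(\Ee)=\theta_k(\phi^*\Ee)$. By Lemma~\ref{rho} it suffices to know that the classes $\ch_k^\Hs(\Ee)$ generate $H^*_\Hs(X)$ as a $\C$-algebra. They generate it over $R$ by Proposition~\ref{cohom}. Those coming from representations of the quotient $\Ls$ of $\Hs$ span $R$, because powers of weights span $\C[\ttt]$, and the sum of a $\Ws$-orbit of characters of $\Ts$ is a virtual character of $\Ls$.
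\end{proof}

\subsection{Examples and comments}
Reducing Theorem~\ref{main} modulo $(s_1,\dots,s_r)$ recovers two results of Akyildiz and Carrell \cite{AC,AC2}. The first of them is the input to the surjectivity argument in \cite{HR}.

\begin{corollary}
The graded ring $H^*(X)$ is isomorphic to the coordinate ring of the zero scheme of $V_e$, and the Poincar\'e polynomial of $X$ is the product \eqref{product}.
\end{corollary}

\begin{example}
For $\SL_4$ acting on $\Gr(2,4)$ we have $n=4$ and $N=6$. The coordinates on the open cell have degrees $2,4,4,6$, so
\[
Q(q)=\frac{(1-q^6)(1-q^8)}{(1-q^2)(1-q^4)}=1+q^2+2q^4+q^6+q^8.
\]
The proof above uses only that these six degrees add up to $24=nN$. That they match the Betti numbers one by one is a consequence.
\end{example}

\begin{remark}
Once $V_e$ is known to have a single zero, the regularity of $e$ in $\he$ enters only through the regularity of $e_l$ in $\lel$. So Theorem~\ref{main} holds, with the same proof, for any connected linear algebraic group $\Hs$ and any homomorphism $\Bs(\SL_2)\to\Hs$ such that $e_l$ is regular in $\lel$ and $V_e$ has a single zero. For solvable groups the condition on $e_l$ is empty, and in that case the extension was observed in \cite[Section 3]{HR}.
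\end{remark}

\end{document}
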